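# Protection of Hyperon Axial Couplings against Arbitrary Distortions of the Soliton Wave–Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the flavor symmetric axial charge operator of chiral soliton models between baryon states with arbitrary admixtures of higher $SU(3)$ representations. The operator splits exactly into a quark model part and two bounded multiplication operators. The quark model part yields the $SU(6)$ ratios $g_A/g_V$ up to an explicit remainder. This remainder vanishes for $\Xi\to\Lambda$ in every state, and for all five measured ratios under arbitrary radial distortions. The spin content of the $\Lambda$ is a linear function of its scalar strangeness content, for any collective Hamiltonian. With constants fitted earlier by Weigel, this confines the light quark polarization to $-0.245<\Delta U_\Lambda<-0.163$. For monotonic symmetry breaking potentials we also prove bounds on all five ratios that depend on neither the strength nor the shape of the potential.

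## I. Introduction

Flavor symmetry, applied to hyperon beta–decay and polarized deep–inelastic scattering, predicts $\Delta U_\Lambda=\Delta D_\Lambda\approx-0.2$ for the light quarks in the $\Lambda$ [1]. Confidence in this number rests on the success of the Cabibbo scheme [2]. In chiral soliton models that success is surprising, because the mass splittings call for wave–functions far from pure octet states [3,4].

Weigel [5] examined this question with the exact eigenstates of the Yabu–Ando Hamiltonian [3] and a flavor symmetric axial operator. He found numerically that the ratios $g_A/g_V$ change by only a few percent with the symmetry breaking, although the individual matrix elements change strongly. The dependence of $\Delta U_\Lambda$ was also mild. This observation concerns one Hamiltonian over a finite range of its coupling, and it leaves the origin of the cancellation open. Analyses in the chiral quark–soliton model [6–8] work to first order in the strange quark mass $m_s$, as does the $1/N_c$ analysis of the axial couplings [9]. Ref. [10] reviews the present experimental and lattice situation.

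Here we identify the origin of the cancellation and remove the restriction to a particular Hamiltonian. There are three results.

1. For any spin–$\frac12$ wave–functions of good isospin and hypercharge, $g_A/g_V$ obeys the exact decomposition (14). Its dominant term does not depend on the wave–functions.
2. For any such wave–functions, the axial charges of the $\Lambda$ and the $\Xi$ each depend on a single expectation value, eqs. (16) and (17). This gives sharp limits on $\Delta U_\Lambda$ and an exact sum rule.
3. For any increasing symmetry breaking potential, the remaining terms of (14) obey the bounds of table IV. Table I shows the resulting intervals.

**Table I.** The ratios $g_A/g_V$. Data are as compiled in [8]. The other rows use the constants of [5]. The last row holds for every increasing potential.

| | $n\to p$ | $\Lambda\to p$ | $\Xi\to\Lambda$ | $\Xi\to\Sigma$ | $\Sigma\to n$ |
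|---|---|---|---|---|---|
| data | 1.270(3) | 0.718(15) | 0.25(5) | 1.21(5) | −0.340(17) |
| pure octet | 1.248 | 0.723 | 0.197 | 1.248 | −0.328 |
| protected term | 1.15 | 0.69 | 0.23 | 1.15 | −0.23 |
| proven interval | [1.13, 1.32] | [0.69, 0.84] | [0.17, 0.23] | [1.15, 1.52] | [−0.79, −0.19] |

The first result has precursors. The operator we single out is the known quark model limit of the soliton [11], in which the octet–antidecuplet coupling vanishes [12]. The first order wave–function corrections of [6] vanish in that limit too. The mechanism also resembles the common overlap factor that multiplies vector and axial couplings in quark models [13]. What we add is the statement to all orders and for arbitrary states, with its exact remainder. The comparison methods of section V are classical [14].

## II. Wave–Functions for Arbitrary Symmetry Breaking

Let $a_1,a_2,a_3$ be the columns of the collective rotation $A\in SU(3)$, and let $e_{ij}$ be the matrix units. For a traceless matrix $\Gamma$, define $R_\Gamma\Psi=\frac{d}{d\tau}\Psi(Ae^{\tau\Gamma})|_{\tau=0}$, extended complex linearly. The right generators are $R_a=R_{\lambda_a/2}$. Our wave–functions are the complex conjugates of those in [5].

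The indices $l,m$ take the values 1, 2 and are summed when repeated. A state with spin $\frac12$ and right hypercharge one is a pair $\Psi_m(A)$ that obeys $R_\Gamma\Psi_m=\Psi_l\Gamma_{lm}-\Gamma_{33}\Psi_m$ for block diagonal $\Gamma$. We write

$$\partial_m=R_{e_{m3}},\qquad \partial_m^\dagger=R_{e_{3m}},\qquad {\rm div}\,\Psi=\partial_m^\dagger\Psi_m .$$

The octet state with traceless flavor matrix $B$ is

$$\psi_{B,m}=a_3^\dagger Ba_m=\partial_m\phi_B,\qquad \phi_B=a_3^\dagger Ba_3 .\tag{1}$$

It satisfies $\partial_l\psi_{B,m}=0$ and ${\rm div}\,\psi_B=3\phi_B$.

With the strangeness angle $\nu$ we put

$$s=\sin^2\nu=1-|A_{33}|^2,\qquad c=\cos\nu,\qquad p=sc^2 .$$

A prime denotes $d/ds$, and $\int$ stands for $\int_0^1ds$. All integrands below are invariant under the right $U(2)$. We may therefore evaluate them at

$$a_1=(c\,n,-\sqrt s),\qquad a_2=(\tilde n,0),\qquad a_3=(\sqrt s\,n,c),$$

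where $n\in\mathbb C^2$ is a unit vector and $\tilde n=(-\bar n_2,\bar n_1)$. In this frame $\partial_ms=-\partial_m^\dagger s=\sqrt p\,\delta_{m1}$.

The scalar product is $8\int s\,\bar\Phi_m\Psi_m$, averaged over $n$. The averages of $|n_q|^2$, $|n_q|^4$ and $|n_1n_2|^2$ are $\frac12$, $\frac13$ and $\frac16$.

**Table II.** Normalized octet states. Here $q=1,2$, $\alpha=\sqrt{3/2}$, and $\tau$ is a traceless isospin matrix of unit norm.

| | $B$ | $\phi_B$ | $\psi_{B,1}$ | $\psi_{B,2}$ |
|---|---|---|---|---|
| $N$ | $e_{3q}$ | $\sqrt p\,n_q$ | $c^2n_q$ | $c\,\tilde n_q$ |
| $\Sigma$ | $\tau$ | $s\,n^\dagger\tau n$ | $\sqrt p\,n^\dagger\tau n$ | $\sqrt s\,n^\dagger\tau\tilde n$ |
| $\Lambda$ | $\lambda_8/\sqrt2$ | $(3s-2)/\sqrt6$ | $\alpha\sqrt p$ | 0 |
| $\Xi$ | $e_{q3}$ | $\sqrt p\,\bar n_q$ | $-s\,\bar n_q$ | 0 |

In the Euler angle representation [3,5], a baryon has one function of $\nu$ for each solution of $Y-1=2(M_L-M_R)$. There are two solutions for $N$ and $\Sigma$, and one for $\Lambda$ and $\Xi$. The most general states are thus

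$$\Psi_{N,\Sigma}=t\,\partial\phi_B+b\,\phi_B\,\partial s=(r\psi_{B,1},\,t\psi_{B,2}),\qquad \Psi_\Lambda=f\psi_\Lambda,\qquad \Psi_\Xi=h\psi_\Xi,\tag{2}$$

with $r=t+sb$. The profiles are smooth functions of $s$, real by time reversal invariance. They are normalized by

$$4\!\int\! sc^2(c^2r_N^2+t_N^2)=\tfrac43\!\int\! s^2(c^2r_\Sigma^2+2t_\Sigma^2)=12\!\int\! s^2c^2f^2=4\!\int\! s^3h^2=1 .$$

We call a distortion *radial* if $b_N=b_\Sigma=0$. It still contains four independent functions.

Set $j=1$ for $N$ and $j=2$ for $\Sigma$. We have ${\rm div}\,\partial s=3s-2$, and $\sqrt p\,\partial_1^\dagger\phi_B$ equals $s\phi_B$ for $N$ and $-c^2\phi_B$ for $\Sigma$. It follows that

$${\rm div}\,\Psi=(3r-jb-c^2r')\,\phi_B .\tag{3}$$

Sections III and IV use only (2). They therefore cover Hamiltonians with additional terms such as $D_{8i}R_i$ [8,15]. In section V we specialize to

$$H=H_{\rm s}+\frac{V(s)}{2\beta^2},\tag{4}$$

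where $H_{\rm s}$ is the symmetric rotator and $\beta^2$ is the strange moment of inertia. The case treated in [5] is $V=\omega^2s$.

On our states $\sum_{\alpha=4}^7R_\alpha^2=\partial_l^\dagger\partial_l+\frac32$. The nonzero components of $\partial_l\Psi_m$, for $lm=11,12,21$, are $\sqrt p\,(r'\psi_1,\ t'\psi_2,\ b\psi_2)$. Varying $\sum_l\|\partial_l\Psi\|^2+\langle V\rangle$ then gives

$$\begin{aligned}
pr''+(j+1-5s)r'-jb&=(V-E)r, & pf''+(3-5s)f'&=(V-E_\Lambda)f,\\
pt''+(j+1-4s)t'+c^2b&=(V-E)t, & ph''+(4-5s)h'&=(V-E_\Xi)h .
\end{aligned}\tag{5}$$

## III. Charge Operators

The flavor symmetric axial charges of [5] are

$$A_i^{(a)}=c_1D_{ai}-c_2D_{a8}R_i+c_3\,d_{i\alpha\beta}D_{a\alpha}R_\beta,\qquad A_i^{(0)}=-2\sqrt3\,c_2R_i .\tag{6}$$

Here $D_{ab}$ is the adjoint representation of $A$, and $\alpha,\beta=4,\dots,7$. Every spin–$\frac12$ state has the singlet charge $\Delta\Sigma=\sqrt3c_2$.

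For the flavor matrix $T=\lambda_a$, the coupling is $g_A=2\langle\uparrow|A^{(a)}_3|\uparrow\rangle$. Since the spin is $-R_i$, this is the matrix element of the scalar operator $\mathcal A=-\frac43A_i^{(a)}R_i$. We extend it linearly in $T$. With $X=A^\dagger TA$, the vector charge is $L=R_X$.

Introduce the multiplication operators

$$Z=X_{33},\qquad (W\Psi)_m=\Psi_lX_{lm},\qquad U=W+2Z .$$

Then $L=X_{l3}\partial_l+X_{3l}\partial_l^\dagger+W-Z$ and $D_{a8}=-\frac{\sqrt3}2Z$. The completeness relation of the Pauli matrices gives $4D_{ai}R_i=2W+Z$. Together with $\{\lambda_i,\lambda_\alpha\}=2d_{i\alpha\beta}\lambda_\beta$ it also gives

$$8\,d_{i\alpha\beta}D_{a\alpha}R_\beta R_i\Psi_m=2X_{l3}\partial_m\Psi_l+2X_{3m}\,{\rm div}\,\Psi-(X_{l3}\partial_l+X_{3l}\partial_l^\dagger)\Psi_m .\tag{7}$$

Now define

$$(M\Psi)_m=\partial_m(X_{l3}\Psi_l)+X_{3m}\,{\rm div}\,\Psi+\big((2W+Z)\Psi\big)_m .\tag{8}$$

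Because $\partial_mX_{l3}=X_{lm}-\delta_{lm}Z$, the operator (7) equals $2M-L-5W-Z$. Collecting terms, we obtain the operator identity

$$\mathcal A=\frac\kappa3(2M-L)+\epsilon_1U+\epsilon_2Z,\tag{9}$$

$$\kappa=-\frac{c_3}2,\qquad \epsilon_1=\frac{5c_3-4c_1}6,\qquad \epsilon_2=c_1-\frac32c_3-\frac{\sqrt3}2c_2 .$$

In these variables $\Delta\Sigma=\kappa-3\epsilon_1-2\epsilon_2$. The fit of [5] has $c_1=-1.97$, $c_3=-1.38$ and $\Delta\Sigma=0.2$, which translates to

$$\kappa=0.69,\qquad \epsilon_1=0.163,\qquad \epsilon_2=0.00 .\tag{10}$$

The reason for introducing $M$ is that it maps the octet into itself, as $L$ does. Indeed, $X_{l3}\psi_{B,l}=\phi_{BT}-Z\phi_B$ and $(W\psi_B)_m=\psi_{BT,m}-X_{3m}\phi_B$. Inserting these into (8) yields

$$M\psi_B=3\psi_{BT},\qquad L\psi_B=\psi_{[B,T]} .\tag{11}$$

Hence $(2M-L)/3$ has the quark model values $D=1$, $F=\frac23$.

Both operators are of first order. On a state with a single profile they act as

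$$\begin{aligned}
M(f\psi_B)_m&=3f\psi_{BT,m}+f'\sqrt p\,\psi_{B,1}\,(X_{13}\delta_{m1}-X_{3m}),\\
L(f\psi_B)_m&=f\psi_{[B,T],m}+f'\,(Ls)\,\psi_{B,m},
\end{aligned}\qquad B=\Lambda,\ \Xi .\tag{12}$$

For a given decay, let $g_V^0$ and $\mu g_V^0$ be the octet matrix elements of $L$ and $M$. For the distorted states define

$$G=\frac{\langle L\rangle}{g_V^0},\qquad \mathcal D=\frac{\langle M-\mu L\rangle}{g_V^0},\qquad \mathcal U=\frac{\langle U\rangle}{g_V^0},\qquad \mathcal Z=\frac{\langle Z\rangle}{g_V^0}.$$

We now derive their values, which are collected in table III.

**Table III.** Exact matrix elements. Each entry is to be multiplied by the factor in the second column and integrated over $s$. In each of the first four rows, $r,t,b$ belong to the one $N$ or $\Sigma$ involved.

| decay, $\mu$ | factor | $G$ | $\mathcal D$ | $\mathcal U$ | $\mathcal Z$ |
|---|---|---|---|---|---|
| $n\to p$, 3 | $\frac43sc^2$ | $3(c^2r^2+t^2)$ | $s^2[4c^2br'-(3+s)b^2]$ | $c^2(1+s)r^2+4c^2rt+(1-2s)t^2$ | $s(c^2r^2-t^2)$ |
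| $\Lambda\to p$, 2 | $4s^2c^2$ | $f(3r-b-c^2r')$ | $-p\,bf'$ | $f(t-c^2r)$ | $-c^2fr$ |
| $\Xi\to\Lambda$, 1 | $4s^3$ | $h(f-c^2f')$ | 0 | $-c^2fh$ | $-c^2fh$ |
| $\Xi\to\Sigma$, 3 | $\frac43s^3$ | $h(3r-2b-c^2r')$ | $-2p\,bh'$ | $h(2t-c^2r)$ | $-c^2hr$ |
| $\Sigma\to n$, 0 | $\frac43s^2$ | $c^2r_\Sigma(r_N+b_N-c^2r_N')+2t_\Sigma(t_N-c^2t_N')$ | $sc^4b_N(r_\Sigma'+2b_\Sigma)$ | $-c^2[r_\Sigma(t_N+c^2r_N)+4t_Nt_\Sigma]$ | $-c^2(c^2r_Nr_\Sigma+2t_Nt_\Sigma)$ |

By isospin, $n\to p$ is the expectation value of $T=\lambda_3$ in the state $e_{31}$. For the other four rows we take, in order,

$$(B,T)=(\Lambda,e_{31}),\quad(e_{13},e_{31}),\quad(e_{13},e_{32}),\quad(e_{12},e_{31}),$$

which have $g_V^0=-\alpha,\ \alpha,\ 1,\ -1$. For $T=e_{3q}$ one has

$$X=(-\sqrt s,\,0,\,c)^{\rm T}\,(c\,n_q,\ \tilde n_q,\ \sqrt s\,n_q),\qquad Ls=-\sqrt p\,n_q .$$

The columns $\mathcal U$ and $\mathcal Z$ are direct angular averages with the help of table II.

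For the column $G$ we apply the product rule to (2), noting that $L$ commutes with $\partial$. The four strangeness changing decays give

$$4\!\int\! sc^2[f(c^2r+t)+prf'],\qquad 4\!\int\! s^2c^2f(3h+sh'),\qquad \tfrac43\!\int\! s^2[h(c^2r+2t)+prh'],$$

$$\tfrac43\!\int\! sc^2\big[3(c^2r_Nr_\Sigma+t_Nt_\Sigma)+s(c^2r_Nr_\Sigma'+2t_Nt_\Sigma'-b_\Sigma t_N)\big].$$

One integration by parts produces the tabulated forms.

For $\mathcal D$, first let the initial state be $\Lambda$ or $\Xi$, and form $M-\mu L$ from (12). The term without $f'$ is $f$ times an octet state. By the definition of $\mu$, that state has no component with the quantum numbers of the final baryon, so it drops out for every $f$. What remains is

$$f'\sqrt p\;\psi_{B,1}\,\big((\mu-1)n_q,\ -c\,\tilde n_q\big).\tag{13}$$

For $\Xi\to\Lambda$ only the second component of (13) is nonzero, and the $\Lambda$ has none. For $\Lambda\to p$ and $\Xi\to\Sigma$ the two components contribute with equal weight and opposite sign. This leaves $r-t=sb$ and gives the tabulated entries.

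In the two remaining cases we move $\partial_m$ in (8) onto the final state and use (3):

$$\langle M\rangle_{N\to N}=\tfrac83\!\int\! s^2c^2(c^2r+2t)(3r-b-c^2r')+\langle2W+Z\rangle,$$

$$\langle M\rangle_{\Sigma\to N}=\tfrac43\!\int\! s^2c^2\big[(c^2r_N-t_N)(3r_\Sigma-2b_\Sigma-c^2r_\Sigma')-sr_\Sigma(3r_N-b_N-c^2r_N')\big]+\langle2W+Z\rangle .$$

Insert $t=r-sb$ and subtract $\mu\langle L\rangle$. The terms free of $b$ are the derivatives of $-\frac43(3-s)s^2c^4r^2$ and $\frac43s^3c^4r_Nr_\Sigma$, respectively, and integrate to zero. The terms of type $rb$ cancel. The rest is the column $\mathcal D$.

Writing $(d,u,z)=(\mathcal D,\mathcal U,\mathcal Z)/G$, we arrive at the first result. For arbitrary wave–functions with $g_V\neq0$,

$$\boxed{\ \frac{g_A}{g_V}=\kappa\,\frac{2\mu-1}3+\frac{2\kappa}3\,d+\epsilon_1u+\epsilon_2z\ }\tag{14}$$

The first term is $\kappa$ times the $SU(6)$ value $\frac53,\,1,\,\frac13,\,\frac53,\,-\frac13$. The remainder $d$ vanishes identically for $\Xi\to\Lambda$. For the other decays $\mathcal D$ is bilinear in the distortion and vanishes for every radial distortion. Thus for $\epsilon_1=\epsilon_2=0$, radial distortions of any size change $g_A$ and $g_V$ by exactly the same factor.

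No other operator of the form (6) has this property. For $\Xi\to\Lambda$, $u=z$ is $-\frac15$ for constant profiles and $-\frac16$ for $f=1$, $h\propto s$. Invariance therefore requires $\epsilon_1+\epsilon_2=0$. For $n\to p$ with $b=0$, $u-z$ is the expectation value of the non-constant function $2c^2/(2-s)$. This forces $\epsilon_1=0$.

One may also add the flavor symmetric term $-2\gamma L_aR_i$, with $L_a=D_{ab}R_b$, to (6). It shifts every ratio by $\gamma$. For $\epsilon_1=\epsilon_2=0$ and any radial distortion, the five ratios then obey the Cabibbo scheme *exactly*, with freely adjustable $D=\kappa$ and $F=\frac23\kappa+\gamma$.

This explains the finding of [5]. The constants (10) lie close to the protected operator. The distortion enters only through the small coefficient $\epsilon_1$ and through $d$, which begins at second order.

Two checks are available. Constant profiles give $F=\frac23\kappa-\frac16\epsilon_2$ and $D=\kappa+\frac35\epsilon_1+\frac1{10}\epsilon_2$, in agreement with the relations between $F$, $D$ and the $c_n$ in [5]. To first order in $V=\omega^2s$, the solutions of (5) are $r,f,h\propto1-\omega^2s/5$ and $t\propto1-4\omega^2s/15$. With them, (14) reproduces the wave–function corrections to all five ratios in eq. (15) of [6], for $c_{\overline{10}}=\omega^2/45$ and $c_{27}=\omega^2/75$.

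The transition $\Sigma\to\Lambda$ has no vector coupling to cancel the overlap and is not protected. From (12) with $T=\tau$ one finds

$$g_A=\tfrac43\alpha\!\int\! s^2\Big\{\tfrac23\kappa\big[(c^2r+2t)f-2ptf'\big]+c^2f\big[\epsilon_1((1+s)r+2t)+\epsilon_2sr\big]\Big\}.\tag{15}$$

## IV. Spin Content of the $\Lambda$

Take $T={\rm diag}(1,1,-2)$, which measures $\Delta U+\Delta D-2\Delta S$. Here $X_{13}=X_{31}$, $X_{32}=0$ and $Ls=0$, so the derivative terms in (12) vanish. Every $\Lambda$ state is therefore an eigenstate of $(2M-L)/3$ with eigenvalue $-2$, and every $\Xi$ state with eigenvalue $-3$. On these states $Z=3s-2$ and $U=3s-3$. Combining this with the singlet charge gives

$$\Delta S_\Lambda=\kappa-(\epsilon_1+\epsilon_2)\langle s\rangle_\Lambda,\qquad \Delta U_\Lambda=-\frac{\kappa-\Delta\Sigma}2\Big(1-\frac{\langle s\rangle_\Lambda}2\Big)-\frac{\epsilon_1}4\langle s\rangle_\Lambda .\tag{16}$$

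The quantity $\langle s\rangle/2=\langle1-D_{88}\rangle/3$ is the usual scalar strangeness fraction. It is the only information about the Hamiltonian that enters. In particular, $\Delta U_\Lambda$ is negative in every state whenever $\Delta\Sigma<\kappa$ and $\epsilon_1\geq0$.

For the constants (10), the range $0<\langle s\rangle_\Lambda<1$ gives

$$-0.245<\Delta U_\Lambda<-0.163,\qquad 0.526<\Delta S_\Lambda<0.69 .$$

These limits are sharp up to rounding, because $f$ may be concentrated at either end of the interval. Representation mixing alone thus cannot take this operator to the central values $\Delta U_\Lambda\approx0$, $\Delta S_\Lambda\approx1.2$ of [6].

For increasing potentials we show below that $f$ decreases. Then $\langle s\rangle_\Lambda$ is at most its octet value $\frac35$, and

$$-0.245<\Delta U_\Lambda\leq-0.196 .$$

The potentials $V=\omega^2s$ fill this interval. The trial function $e^{-\omega s}$ gives $E_\Lambda=O(\omega)$, so $\langle s\rangle_\Lambda\leq E_\Lambda/\omega^2\to0$.

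For the isovector charge of the $\Xi^0$ take $T=\lambda_3$ and $B=e_{23}$. Then $BT=0$, and the derivative term of $M$ has only a second component. Hence $\langle M\rangle=0$ and $\langle L\rangle=1$. After the angular average, $Z\to-s/3$ and $U\to-(1+s)/3$. We obtain

$$g_A^\Xi=-\tfrac13\big[\kappa+\epsilon_1+(\epsilon_1+\epsilon_2)\langle s\rangle_\Xi\big],\qquad \Delta S_\Xi=\tfrac43\kappa-(\epsilon_1+\epsilon_2)\langle s\rangle_\Xi .\tag{17}$$

The wave–function cancels in the combination

$$\Delta S_\Xi-3g_A^\Xi=\tfrac73\kappa+\epsilon_1=F+\tfrac53D .\tag{18}$$

This combination keeps its symmetric value, 1.77 for the constants (10), under any representation mixing.

## V. Bounds for Monotonic Potentials

We now consider the ground states of (5) for a smooth potential with $V'\geq0$. We may take $V\geq0$. By the Perron–Frobenius argument the ground states are unique, with $r,t,f,h>0$. We establish three properties of these profiles and then insert them into table III.

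### A. The profiles decrease

Evolve the octet state in imaginary time $\tau$, which replaces $E$ by $-\partial_\tau$ in (5). After normalization the solution converges to the ground state. Put $\rho=-r'$ and $\eta=-t'-b$, so that $sb'=\eta-\rho$. Differentiating and subtracting the equations gives

$$\begin{aligned}
\partial_\tau\rho&=p\rho''+(j+2-7s)\rho'+\tfrac js(\eta-\rho)-(5+V)\rho+V'r,\\
\partial_\tau\eta&=p\eta''+(j+2-6s)\eta'+\tfrac{2c^2}s(\rho-\eta)-(5+V)\eta+V't,\\
\partial_\tau b&=pb''+(j+3-6s)b'-(3+V)b+\rho .
\end{aligned}$$

All three functions vanish initially, and $r,t$ stay positive.

Suppose $\min(\rho,\eta)$ had a negative minimum in $s$. Then the time derivative of the minimizing function would be positive there:

- In the interior, the derivative and coupling terms are nonnegative.
- At $s=1$, we have $p=0$ and the coefficient of the first derivative is negative.
- At $s=0$, we have $\rho=\eta$, and the derivative and coupling terms combine to $2\rho'+j\eta'\geq0$.

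So $\rho,\eta\geq0$ for all $\tau$. The third equation then gives $b\geq0$ in the same way. The same argument applies to $-f'$ and $-h'$, each of which obeys a single equation. In the limit $\tau\to\infty$,

$$r',\ t',\ f',\ h'\leq0,\qquad b\geq0 .\tag{19}$$

### B. The two components stay close

Let $Q=cr/t$, so that $Q(0)=1$, and let $w=s^jc^{4-2j}$. From (5),

$$(pw\,t^2Q')'=w\,t^2Q\,\chi(Q,s),\qquad \chi=\frac{j-1}s-\frac34+\frac cs\Big(Q-\frac jQ\Big)+\frac{5-2j}{4c^2}.$$

The function $\chi$ increases with $Q$, and $\chi(1,s)=\frac{j-1}{1+c}-\frac34+\frac{5-2j}{4c^2}>0$ for $s>0$. For $Q\leq1$ it also increases with $s$, because

$$\partial_s\chi=-\frac{j-1}{s^2}+\frac{1+c^2}{2cs^2}\Big(\frac jQ-Q\Big)+\frac{5-2j}{4c^4}>0 .$$

The flux $pw\,t^2Q'$ vanishes at both ends. Suppose it is positive on some maximal interval. Then $Q$ increases on that interval, and $\chi>0$ at points arbitrarily close to its left end. By the properties just listed, $\chi$ stays positive throughout. The flux could then not return to zero, which is a contradiction.

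Hence $Q'\leq0$. With $k=b/r$, and using (19),

$$c\leq Q\leq1,\qquad 0\leq sk\leq1-c .\tag{20}$$

### C. Different baryons have comparable profiles

Let $(\ell,H)$ be one of the pairs $(r_N,f)$, $(r_\Sigma,h)$, $(f,h)$. Write $y_\ell=-\ell'/\ell$ and $y_H=-H'/H$. We claim that

$$y_H-y_\ell\leq\frac1{2p}.\tag{21}$$

For the first two pairs, $\theta=t/\sqrt s$ obeys the differential equation of $H$ with $V-E_H$ replaced by $V+v+{\rm const}$, where

$$v=\frac{3-2j}{4s}-\frac{cQ}s,\qquad v'=\frac{2j-3}{4s^2}+\frac{(1+c^2)Q}{2cs^2}-\frac{cQ'}s>0 .$$

The inequality uses $Q\geq c$ and $Q'\leq0$. For the third pair the same holds with $\theta=cf/\sqrt s$ and the increasing function $v=-\frac5{4s}+\frac1{4c^2}$.

Let $w_H$ be the weight in the norm of $H$. The Wronskian $pw_H(H\theta'-\theta H')$ vanishes at both ends. Its derivative $w_HH\theta\,(v+{\rm const})$ changes sign once, from negative to positive. The Wronskian is therefore nonpositive, and $\theta/H$ decreases. For the first two pairs we multiply by the decreasing function $Q$. In all cases $c\ell/(\sqrt sH)$ decreases, which is (21).

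Put $P=\ell H$, and let $g\geq0$ vanish at both ends. Integration by parts gives $\int gP(y_\ell+y_H)=\int g'P$. Combining this with (21),

$$\int gP\,y_H\leq\int P\Big(\frac{g'}2+\frac g{4p}\Big),\qquad \int gP\,y_\ell\geq\int P\Big(\frac{g'}2-\frac g{4p}\Big).\tag{22}$$

### D. The bounds

By (19) and (20), every $G$ in table III is positive. The bounds equal to zero in table IV follow directly from the signs of the integrands.

**$\Xi\to\Lambda$.** Eq. (22) with $g=s^3c^2$ gives $G\geq4\int Ps^2(\frac54-s)$. Since $P$ decreases,

$$G+3\,\mathcal U\geq\tfrac1{15}\int P\,\big[s^3(5-6s)^2\big]'\geq0 .$$

Hence $u=z\geq-\frac13$.

**$\Lambda\to p$.** Use $sk\leq1-c$, and apply (22) with $g=s^2c^4(1-c)$ for $\mathcal D$ and $g=s^2c^4$ for $G$:

$$\mathcal D\leq\int Psc^2(1-c)(9c^2+c-3),\qquad G\geq\int Psc^2(3+4c-4c^2).$$

The integrand of $G-5\mathcal D$ is thus bounded below by $Psc^2$ times

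$$45c^3-44c^2-16c+18=\tfrac1{25}\big[(5c-4)^2(45c+28)+2\big]>0 .$$

So $d\leq\frac15$. Dropping $-c^2r'$ from $G$ and comparing integrands gives $u\leq\sup\frac{s(1-k)}{3-k}\leq\frac13$ and $-z\leq\sup\frac{c^2}{3-k}\leq\frac25$.

**$\Xi\to\Sigma$.** The same steps with $g=s^3c^2(1-c)$ and $g=s^3c^2$ give

$$3\mathcal D\leq2\!\int\! Ps^2(1-c)(9c^2+c-1),\qquad 3G\geq\!\int\! Ps^2(1+8c-4c^2).$$

Hence $d\leq\frac59$, because $162c^3-164c^2+4c+23$ is positive on $[0,1]$. Its minimum there, near $c=0.66$, is $0.77$. Comparing integrands with the help of (20) gives $u\leq\sup\frac{1+s-2sk}{3-2k}\leq\frac23$ and $-z\leq\sup\frac{c^2}{3-2k}\leq\frac12$.

**$n\to p$.** Use $sb\leq(1-c)r$ and integrate the term with $rr'$ by parts:

$$-d\leq\tfrac43\!\int\! r^2sc^3(1-c)(c^2+8c-3)\leq2\!\int\! sc^4r^2\leq\tfrac14 .$$

The second step uses $c^3+7c^2-\frac{19}2c+3=(c-\frac35)^2(c+\frac{41}5)+\frac{12-5c}{250}>0$. The third uses $t\geq cr$ in the norm.

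Next, $u$ and $z$ are the expectation values of

$$\frac{1+s}3+\frac{4cQ-3s}{3(1+Q^2)}\qquad\text{and}\qquad\frac{s(Q^2-1)}{3(1+Q^2)} .$$

Both increase with $Q$ on $[c,1]$. Setting $Q=1$ gives $u\leq1$ and $z\leq0$. Setting $Q=c$ gives the functions $\frac{6-6s-s^2}{3(2-s)}$ and $-\frac{s^2}{3(2-s)}$, which decrease with $s$.

The probability density of $s$, relative to that of the octet, is $(c^2r^2+t^2)/(1+c^2)$. It also decreases, by (19). Chebyshev's integral inequality then shows that $u$ and $z$ are at least their octet values $\frac35$ and $-\frac1{15}$.

**$\Sigma\to n$.** We have not proved an analogue of (21) for two states that both have two components. We therefore use only

$$G\geq\tfrac43\!\int\! s^2(c^2r_Nr_\Sigma+2t_Nt_\Sigma)\geq4\!\int\! s^2c^2r_Nr_\Sigma .$$

The first inequality gives $u\geq-2$ and $z\geq-1$. The second gives $d\leq\frac23\sup\frac{c^2(1-c)}{1+c}<\frac1{15}$.

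For the lower bound on $d$, take $g=s^2c^4(1-c)$, which satisfies $g'\leq\frac32s^2c^2$. Then

$$-\mathcal D\leq-\tfrac43\!\int\! g\,r_Nr_\Sigma'\leq\tfrac43\!\int\! g'r_Nr_\Sigma\leq\tfrac12G .$$

**Table IV.** Ranges of the quantities in (14) for any smooth increasing potential. They do not involve the constants $c_n$.

| | $n\to p$ | $\Lambda\to p$ | $\Xi\to\Lambda$ | $\Xi\to\Sigma$ | $\Sigma\to n$ |
|---|---|---|---|---|---|
| $d$ | $[-\frac14,0]$ | $[0,\frac15]$ | 0 | $[0,\frac59]$ | $[-\frac12,\frac1{15}]$ |
| $u$ | $[\frac35,1]$ | $[0,\frac13]$ | $[-\frac13,0]$ | $[0,\frac23]$ | $[-2,0]$ |
| $z$ | $[-\frac1{15},0]$ | $[-\frac25,0]$ | $[-\frac13,0]$ | $[-\frac12,0]$ | $[-1,0]$ |

Inserting these ranges and the constants (10) into (14), and rounding outward, gives the last row of table I.

## VI. Conclusions

The stability of $g_A/g_V$ observed in [5] does not depend on the special form of the Yabu–Ando Hamiltonian. Most of the axial charge operator is a first order differential operator that preserves the octet, as the vector charge does. A radial distortion multiplies both by the same factor. Deviations have two sources, and table III gives both exactly: the departure from the quark model operator, and the difference between the two components of the $N$ and $\Sigma$ wave–functions.

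For the $\Lambda$ the protection is strongest. Its spin content is fixed by its scalar strangeness content through (16). With the constants of [5], no representation mixing can reduce $|\Delta U_\Lambda|$ below 0.16. The sum rule (18) is independent of the mixing as well, so a violation of it would point to physics beyond the operator (6).

For increasing potentials of any strength and shape, four of the five ratios stay within 22% of their symmetric values. These intervals are wider than the variation seen numerically for the linear potential, and we do not claim that they are optimal. For $\Sigma\to n$ the decomposition (14) is exact, but our uniform bound fixes only the sign and the order of magnitude. All results refer to the collective coordinate approach at $N_c=3$. Explicit symmetry breaking terms in the current would have to be added separately.
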